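# A one-page proof of the uniqueness of the equivariant spectral flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izydorek, Janczewska, Starostka and Waterstraat proved that the $G$-equivariant spectral flow is determined by four axioms: vanishing on invertible paths, additivity under direct sums, homotopy invariance, and a finite-dimensional normalisation. We give a short elementary proof, which derives the defining formula of the spectral flow directly from the axioms. Its only tools are a $2\times2$ rotation, the shifts $T-c$ by real scalars, and a telescoping sum. The same argument characterises the equivariant spectral flow by concatenation, homotopy invariance and a normalisation, answering a question of those authors.

## 1. The theorem

Let $G$ be a compact Lie group, $\mathrm{RO}(G)$ its real representation ring, and $I=[0,1]$. A *Hilbert $G$-space* is a real separable Hilbert space $H$, of finite or infinite dimension, with an orthogonal action of $G$. Let $\mathcal F(H)$ be the space of bounded selfadjoint Fredholm operators on $H$ that commute with $G$, with the norm topology.

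A path $L\colon I\to\mathcal F(H)$ is *admissible* if $L_0$ and $L_1$ are invertible. An *admissible homotopy* is a homotopy through admissible paths; the endpoints may move. We write $*$ for concatenation, and an operator also denotes the corresponding constant path.

We use three textbook facts:

- Being invertible and being Fredholm are open conditions.
- An injective selfadjoint Fredholm operator is invertible.
- The spectrum of a selfadjoint Fredholm operator does not accumulate at $0$.

Thus, if $T\in\mathcal F(H)$ and $T-c$ is Fredholm for every $c\in[a,b]$, the spectrum of $T$ in $[a,b]$ consists of finitely many eigenvalues of finite multiplicity. The sum $E(T,[a,b])$ of their eigenspaces is a finite-dimensional representation of $G$.

Call $a\ge0$ a **cut** for $T\in\mathcal F(H)$ if $T-a$ is invertible and $T-c$ is Fredholm for all $c\in[0,a]$. Every sufficiently small $a>0$ is a cut for $T$, and a cut for $T$ is a cut for all nearby operators. Given a path $L$, compactness therefore provides a partition $0=\lambda_0<\dots<\lambda_N=1$ and numbers $a_i>0$ such that

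$$
a_i\text{ is a cut for }L_\lambda\text{ and for }-L_\lambda\quad\text{whenever }\lambda_{i-1}\le\lambda\le\lambda_i. \tag{1}
$$

On $[\lambda_{i-1},\lambda_i]$, the spectral projections of $L_\lambda$ for $[-a_i,a_i]$ are then continuous and of finite rank. The *equivariant spectral flow* was defined in [4], following Phillips [7], as

$$
\operatorname{sf}_G(L)=\sum_{i=1}^N\Big(\big[E(L_{\lambda_i},[0,a_i])\big]-\big[E(L_{\lambda_{i-1}},[0,a_i])\big]\Big)\in \mathrm{RO}(G). \tag{2}
$$

It is shown in [4] that (2) is independent of the choices and satisfies the four axioms below. Our proof uses neither fact: we show that any map satisfying the axioms equals the sum (2), for every choice as in (1).

**Theorem** ([3, Theorem 2.1]). *Suppose that, for every Hilbert $G$-space $H$, a map $\mu=\mu_H$ assigns an element of $\mathrm{RO}(G)$ to each admissible path in $\mathcal F(H)$, and that the following hold.*

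- **(Z)** *If every $L_\lambda$ is invertible, then $\mu(L)=0$.*
- **(A)** *If $H=H_1\oplus H_2$ is an orthogonal sum of closed subspaces invariant under $G$ and under every $L_\lambda$, then $\mu(L)=\mu(L|_{H_1})+\mu(L|_{H_2})$.*
- **(H)** *$\mu$ is invariant under admissible homotopies.*
- **(M)** *If $\dim H<\infty$, then $\mu(L)=[E^-(L_0)]-[E^-(L_1)]$, where $E^-$ denotes the sum of the eigenspaces with negative eigenvalue.*

*Then $\mu=\operatorname{sf}_G$.*

## 2. Previous work and what is new

For the trivial group, the theorem is due to Ciriza, Fitzpatrick and Pejsachowicz [1]. Related non-equivariant characterisations were given by Robbin and Salamon [8] for operators with compact resolvent, by Lesch [6] using concatenation, and by Starostka and Waterstraat [9] for paths with arbitrary endpoints.

The equivariant theorem is due to Izydorek, Janczewska, Starostka and Waterstraat [3], and theirs is the only complete proof I know of. It reduces the whole path to finite dimensions in four stages:

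1. An equivariant cogredient parametrix is constructed, using partitions of unity in the essentially definite case and a fibre bundle in the strongly indefinite case.
2. An exhaustion by finite-dimensional invariant subspaces is obtained from Zorn's lemma and the representation theory of compact groups.
3. Conjugation invariance of $\mu$ is proved using isotypic decompositions and Kuiper's theorem.
4. A Galerkin approximation completes the reduction.

The conclusion then follows because $\operatorname{sf}_G$ itself satisfies the axioms. More recently, Islam and Ronge [5, after Theorem 3.11] remarked that their eigenspace decomposition could give a short alternative proof, given a suitable version of the non-equivariant uniqueness theorem.

**What is new** is the proof in Section 3, together with the corollary in Section 4. The proof needs none of the four stages and no earlier uniqueness theorem. It does not distinguish cases according to the essential spectrum, and it is the same for every $G$ as for the trivial group. The whole path is never reduced to finite dimensions. Axiom (M) is applied only to shifts $c\mapsto T-c$, whose finite-dimensional part is already split off by the eigenspaces of $T$.

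Two ingredients have precedents. Lemma 1 is the argument of Robbin and Salamon [8, Proposition 4.26]; its validity in the present setting is noted in [3, Section 2], and we prove it in full. Making a path invertible on subintervals by scalar shifts is a familiar device. For example, Frauenfelder and Weber [2] use it to prove an "index equals spectral flow" theorem, and scalar shifts serve as the normalisation in [9].

## 3. The proof

By (H), $\mu$ is unchanged by reparametrisation. Indeed, if $\varphi\colon I\to I$ is continuous and fixes $0$ and $1$, then $(s,t)\mapsto L_{(1-s)\varphi(t)+st}$ is an admissible homotopy from $L\circ\varphi$ to $L$. In particular, attaching a constant path at either end does not change $\mu$.

**Lemma 1 (concatenation).** *If $\alpha,\beta$ are admissible paths in $\mathcal F(H)$ with $\alpha_1=\beta_0$, then $\mu(\alpha*\beta)=\mu(\alpha)+\mu(\beta)$.*

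*Proof.* Put $B=\alpha_1=\beta_0$. Enlarge $H$ to the Hilbert $G$-space $H\oplus H'$, where $H'$ is a copy of $H$. Invariance of $\mu$ under isomorphisms is not an axiom, so we write $\mu'(\gamma)$ for the value of $\mu_{H'}$ on the copy of a path $\gamma$. The rotations

$$
R_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad 0\le\theta\le\frac\pi2,
$$

of $H\oplus H'$ commute with $G$ and with $B\oplus B$. Hence

$$
(\alpha\oplus B)*\big(R_\theta(\beta\oplus B)R_\theta^{-1}\big)
$$

is a well-defined admissible homotopy. At $\theta=0$ it is $(\alpha*\beta)\oplus B$. At $\theta=\pi/2$ it is $(\alpha\oplus B)*(B\oplus\beta)=(\alpha*B)\oplus(B*\beta)$. So (H), (A) and (Z) give

$$
\mu(\alpha*\beta)=\mu(\alpha)+\mu'(\beta).
$$

The special case $\alpha=B$ shows that $\mu'(\beta)=\mu(\beta)$. ∎

Let $S(T;a,b)$ denote the straight path from $T-a$ to $T-b$.

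**Lemma 2 (shifts).** *If $a<b$ are cuts for $T$, then $\mu(S(T;a,b))=-[E(T,[a,b])]$.*

*Proof.* The space $V=E(T,[a,b])$ and its orthogonal complement are invariant under $G$ and $T$. For $c\in[a,b]$, the restriction of $T-c$ to $V^\perp$ is selfadjoint, Fredholm and injective, hence invertible. So $V^\perp$ contributes $0$ by (Z). On the finite-dimensional space $V$, the operator $T-a$ is positive definite and $T-b$ is negative definite. So $V$ contributes $-[V]$ by (M). Add the two contributions using (A). ∎

**Proof of the Theorem.** Let $L$ be admissible. For $\lambda\in I$ and a cut $a$ for $L_\lambda$, follow $L$ up to time $\lambda$ and then shift by $a$:

$$
\Gamma_{\lambda,a}=(t\mapsto L_{t\lambda})*S(L_\lambda;0,a).
$$

This is an admissible path from $L_0$ to $L_\lambda-a$, whether or not $L_\lambda$ is invertible. Define

$$
f(\lambda)=\mu(\Gamma_{\lambda,a})+\big[E(L_\lambda,[0,a])\big]. \tag{3}
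$$

*The value $f(\lambda)$ does not depend on the cut.* Let $a<b$ be cuts for $L_\lambda$. The path $\Gamma_{\lambda,a}*S(L_\lambda;a,b)$ is a reparametrisation of $\Gamma_{\lambda,b}$. By Lemmas 1 and 2, replacing $a$ by $b$ therefore subtracts $[E(L_\lambda,[a,b])]$ from the first term of (3). It adds the same class to the second term, because $a$ is not an eigenvalue of $L_\lambda$.

*The values at the ends.* Since $L_0$ and $L_1$ are invertible, we may use the cut $a=0$ at $\lambda=0$ and $\lambda=1$. The second term of (3) then vanishes. The path $\Gamma_{0,0}$ is constant, and $\Gamma_{1,0}$ is $L$ followed by a constant path. Hence

$$
f(0)=0,\qquad f(1)=\mu(L).
$$

*The increments.* Choose $\lambda_i$ and $a_i$ as in (1). As $\lambda$ runs through $[\lambda_{i-1},\lambda_i]$, the paths $\Gamma_{\lambda,a_i}$ form an admissible homotopy. So $\mu(\Gamma_{\lambda,a_i})$ is constant on this interval, and (3) gives

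$$
f(\lambda_i)-f(\lambda_{i-1})=\big[E(L_{\lambda_i},[0,a_i])\big]-\big[E(L_{\lambda_{i-1}},[0,a_i])\big].
$$

Summing over $i$ and comparing with (2), we obtain $\mu(L)=f(1)-f(0)=\operatorname{sf}_G(L)$. ∎

**Remark.** The proof uses no property of $G$, and it does not use separability. It applies word for word to any group acting orthogonally, with $\mathrm{RO}(G)$ the Grothendieck group of finite-dimensional orthogonal representations. It applies equally to unitary actions on complex Hilbert spaces.

## 4. A by-product: characterisation by concatenation

This section is not needed for the Theorem. At the end of [3, Section 2], the authors ask whether homotopy invariance, concatenation and an appropriate normalisation characterise $\operatorname{sf}_G$, as in Lesch's non-equivariant theorem [6]. The proof above gives such a characterisation on each single space $H$. The normalisation has the same form as Lesch's, except that it is imposed for all pairs $(T,P)$ rather than for one.

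**Corollary.** *Fix a Hilbert $G$-space $H$. Let $\mu$ be an $\mathrm{RO}(G)$-valued map on the admissible paths in $\mathcal F(H)$ that satisfies* (H) *and the following two conditions.*

- **(C)** *$\mu(\alpha*\beta)=\mu(\alpha)+\mu(\beta)$ for all admissible $\alpha,\beta$ with $\alpha_1=\beta_0$.*
- **(N)** *If $T\in\mathcal F(H)$ is invertible and commutes with the orthogonal projection $P$ onto a finite-dimensional irreducible subrepresentation $W\subset H$, then*
$$
\mu\big(t\mapsto (t-\tfrac12)P+(1-P)T\big)=[W].
$$

*Then $\mu=\operatorname{sf}_G$.*

*Proof.* By (C), $\mu$ vanishes on constant paths. An admissible path followed by its reverse is admissibly homotopic to a constant path, so reversal changes the sign of $\mu$.

The proof of the Theorem used only (H), vanishing on constant paths, and the conclusions of Lemmas 1 and 2. The conclusion of Lemma 1 is (C), so it remains to establish that of Lemma 2.

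Let $a<b$ be cuts for $T$. Write $V=E(T,[a,b])$ as an orthogonal sum of irreducible subrepresentations $W_1,\dots,W_k$, with orthogonal projections $P_1,\dots,P_k$, and put $P=\sum_jP_j$. Consider the invertible operators

$$
T_j=(1-P)(T-a)-\tfrac12\sum_{l\le j}P_l+\tfrac12\sum_{l>j}P_l,\qquad 0\le j\le k.
$$

Let $\pi$ be the polygonal path through $T_0,\dots,T_k$, which is constant if $k=0$.

The linear homotopy from $S(T;a,b)$ to $\pi$ preserves $V$ and $V^\perp$. On $V^\perp$ it consists of the restrictions of operators $T-c$ with $c\in[a,b]$, which are invertible. On $V$ its initial points are positive definite and its final points are negative definite. The homotopy is therefore admissible.

The $j$-th edge of $\pi$ is the reverse of the path in (N) for the pair $(T_j,P_j)$. Hence

$$
\mu(S(T;a,b))=\mu(\pi)=-\sum_{j=1}^k[W_j]=-[V].\qquad ∎
$$

Conversely, $\operatorname{sf}_G$ satisfies (H) and (C) by [4], and it satisfies (N) because it satisfies (Z), (A) and (M). So these three conditions characterise it.
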